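# A necessary and sufficient condition for the large-parameter limit of periodic-parabolic eigenvalue problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu(\lambda)$ be the periodic principal eigenvalue of $\partial_t+\mathcal A(t)+\lambda m$, where $m\ge0$ and all coefficients are only bounded and measurable. With no further assumption on $m$, we prove that $\mu(\lambda)$ stays bounded as $\lambda\to\infty$ if and only if there is a finite closed chain of parabolic cylinders in which $\{m>0\}$ has small relative capacity. In particular, boundedness depends neither on the operator nor on the boundary condition. We also determine all nonnegative eigenfunctions for the limit eigenvalue and decide exactly when they are unique.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded domain and $X=\Omega\times\mathbb R$. "Periodic" means $T$-periodic in $t$. Let
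$$\mathcal A(t)u=-\operatorname{div}(M\nabla u+au)+b\cdot\nabla u+c_0u$$
have real, bounded, measurable, periodic coefficients, with $\xi\cdot M\xi\ge\alpha|\xi|^2$ for some $\alpha>0$. Equations are understood through the form
$$\mathfrak a(u,v)=\int_\Omega (M\nabla u+au)\cdot\nabla v+(b\cdot\nabla u+c_0u)v+\int_{\partial\Omega}b_0uv,\qquad u,v\in V,$$
in one of two cases.

* **(D)** $\Omega$ is arbitrary, $V=H^1_0(\Omega)$, and there is no boundary term.
* **(R)** $\Omega$ is Lipschitz, $V$ is the closure of the $H^1$ functions vanishing near a closed, possibly empty, part of $\partial\Omega$, and $b_0\ge0$ is bounded and periodic.

Case (R) covers Neumann, Robin and mixed conditions. The sign of $b_0$ is no restriction [7].

Let $0\le m\in L^\infty(X)$ be periodic, and put
$$E=\{m>0\},\qquad D_m=X\setminus\operatorname{supp}m .$$
Let $\mu(\lambda)$ be the principal eigenvalue of
$$\partial_t\varphi+\mathcal A(t)\varphi+\lambda m\varphi=\mu\varphi,\qquad\varphi\text{ periodic}.$$
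Let $\varphi_\lambda>0$ be its eigenfunction, normalised in $H=L^2(\Omega\times\mathbb R/T\mathbb Z)$. As $\lambda\to\infty$, $\mu(\lambda)$ increases to a limit $\mu_\infty\le\infty$, and the evolution operators decrease to operators $U(t,s)$. As in [8], a *limit eigenfunction* for $\mu\in\mathbb R$ is a periodic $\varphi\ne0$ with
$$\varphi(t)=e^{\mu(t-s)}U(t,s)\varphi(s)\qquad(s<t).\tag{1}$$
It vanishes a.e. on $E$ and solves $\partial_t\varphi+\mathcal A\varphi=\mu\varphi$ in $D_m$.

### Previous results

Du and Peng [11] treated a zero set made of two cylinders. Daners and Thornett [8, Theorem 4.2] assumed that $\operatorname{supp}m$ is the closure of its interior, that every time slice of $D_m$ is nonempty, and that

> **(DT)** every point of $D_m$ at time $0$ is joined to every point of $D_m$ at a time in $(0,T]$ by a continuous path in $D_m$ moving forward in time.

They concluded that $\mu_\infty<\infty$ and that $\varphi_\lambda$ converges to a unique positive limit eigenfunction.

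For smooth data, López-Gómez [13] characterised $\mu_\infty<\infty$ by the possibility of advancing from time $0$ to time $T$ in the interior of $m^{-1}(0)$. As described in [1], this concerns a special family of weights with a tubular zero set. Álvarez-Caudevilla, Bonnivard and Lemenant [2] proved strong convergence and decay results for the initial value problem for the heat operator. Daners and Zeaiter [9], following [1], showed for measurable weights that the associated periodic logistic equation has a positive solution exactly for growth rates in $(\mu(0),\mu_\infty)$.

To my knowledge, no characterisation of $\mu_\infty<\infty$ was known for general weights, even for smooth $m$ and $\mathcal A=-\Delta$. Example 2 shows that no condition on $D_m$ alone can give one.

### New results

For $z=(x,t)$, let $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$ be the cylinder of radius $r$, and let $Q_r=Q_r(0)$. We use an almost-everywhere version of Pierre's parabolic capacity [16]:
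$$\operatorname{cap}A=\inf\{\|\psi\|_{\mathcal W}^2:\psi\ge1\text{ a.e. on }A\},\qquad
\|\psi\|_{\mathcal W}^2=\int_{\mathbb R}\|\psi\|_{H^1(\mathbb R^N)}^2+\|\partial_t\psi\|_{H^{-1}(\mathbb R^N)}^2\,dt.$$
The relative capacity of $E$ in $Q_r(z)$ is
$$\Theta(z,r)=\operatorname{cap}E_{z,r},\qquad E_{z,r}=\{(y,\sigma)\in Q_1:(x+ry,t+r^2\sigma)\in E\}.$$

**Cycles.** Two cylinders $(Q,Q')$ form an *$\varepsilon$-link* if $Q$ lies entirely before $Q'$ in time and, for some $z=(x,t)$ and $r\le1$,
$$B_r(x)\subset\Omega,\qquad\Theta(z,r)\le\varepsilon,\qquad Q\cup Q'\subset Q_{r/2}(z),$$
and both $Q$ and $Q'$ have radius at least $r/8$. An *$\varepsilon$-chain* is a finite sequence of cylinders in which consecutive members form $\varepsilon$-links. It is an *$\varepsilon$-cycle* if its last member is the first translated by $(0,kT)$ for some integer $k\ge1$.

**Free paths.** A *free path* from $(\gamma(s),s)$ to $(\gamma(t),t)$, where $s<t$, is an $H^1$ map $\gamma:[s,t]\to\Omega$ such that
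$$\lim_{r\to0}\ \sup_{s\le\tau\le t}\Theta\big((\gamma(\tau),\tau),r\big)=0.\tag{2}$$
For measurable $A,B\subset X$, write $A\rightsquigarrow B$ if a free path leads from a density point of $A$ to a density point of $B$. Density is taken with respect to the cylinders $Q_r(z)$.

**Refuges.** A periodic set $S\subset X$ of positive measure is *communicating* if $A\rightsquigarrow B$ for all periodic $A,B\subset S$ of positive measure. A *refuge* is a communicating set that is maximal up to null sets.

These notions depend only on $\Omega$, $T$ and $E$.

**Theorem A.** *There is $\varepsilon_N>0$, depending only on $N$, such that the following are equivalent.*

* (a) $\mu_\infty<\infty$.
* (b) *There is an $\varepsilon_N$-cycle.*
* (c) *There is an $\varepsilon$-cycle for every $\varepsilon>0$.*
* (d) *There is a refuge.*

*In particular, (a) does not depend on $\mathcal A$ or on the boundary condition.*

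The main step is an exact description of where the limit evolution carries mass. Let $A_s$ denote the slice of $A$ at time $s$. Write $A\to B$ if
$$\iint_{s<t}\langle U(t,s)1_{A_s},1_{B_t}\rangle\,ds\,dt>0.$$

**Theorem B.** *For measurable $A,B\subset X$, we have $A\to B$ if and only if $A\rightsquigarrow B$. In that case the endpoints of the free path can be chosen in $A$ and $B$.*

For a refuge $S$, let $\mu_S$ be the value of $\mu_\infty$ for the weight $1_{X\setminus S}$. Call $S$ *critical* if $\mu_S=\mu_\infty$. Call a critical refuge $S$ *terminal* if there is no other critical refuge $S'$ with $S\rightsquigarrow S'$.

**Theorem C.** *Suppose $\mu_\infty<\infty$.*

1. *The refuges are pairwise disjoint and at most countable, and $\mu_\infty=\min_S\mu_S$. Finitely many are critical, and at least one is terminal.*
2. *Each terminal refuge $S$ has a limit eigenfunction $\varphi_S\ge0$ for $\mu_\infty$ such that $\int_B\varphi_S>0$ exactly when $S\rightsquigarrow B$. These functions are linearly independent. Every nonnegative limit eigenfunction for $\mu_\infty$ is a nonnegative combination of them.*
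3. *Every sequence $\lambda_n\to\infty$ has a subsequence along which $\varphi_{\lambda_n}$ converges to such an eigenfunction. The convergence holds in $L^p(\Omega)$ at every time for all $p<\infty$, weakly in $L^2(0,T;V)$, and locally in a Hölder norm on $D_m$.*
4. *The nonnegative limit eigenfunction for $\mu_\infty$ is unique up to scalars if and only if exactly one refuge is terminal. In that case the whole family $\varphi_\lambda$ converges. If there is only one refuge, no other $\mu$ has a nonnegative limit eigenfunction.*

Call $m$ *thick* if $\limsup_{r\to0}\Theta(z,r)>0$ at every $z\in X\cap\operatorname{supp}m$. Since $\operatorname{cap}A\ge|A|$, it suffices that $E$ have positive upper density at these points.

**Corollary D.** *If $D_m$ contains the graph of a continuous $kT$-periodic curve for some $k\ge1$, then $\mu_\infty<\infty$. If $m$ is thick, the converse holds, and the refuges are the classes of points mutually accessible, modulo $T$, by continuous forward paths in $D_m$.*

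For thick $m$, the hypotheses of [8] give exactly one refuge, from which all of $D_m$ is accessible. Theorem C then gives the conclusions of [8] recalled above. Some hypothesis such as thickness is tacitly needed in [8] to identify $\mu_\infty$ with the eigenvalue of $D_m$; see Example 2.

**Sources of the methods.** Condition (b) is modelled on the elliptic criteria of Molchanov and Maz'ya–Shubin [14]. The continuity equation for the product of a forward and a backward solution is familiar from the Schrödinger problem [12]. The covering argument in Section 4 comes from partial regularity theory [5]. Theorem C combines Theorem B with the Frobenius theory of positive operators due to Schwartz, Victory and Jang-Lewis, in the form given in [10].

## 2. Preliminaries

For $0\le q\in L^\infty(X)$, let $U_q(t,s)$ be the evolution operator of $\partial_t+\mathcal A+q$. Besides the weak maximum principle and Duhamel's formula, we use the following standard facts [4, 6, 8, 9].

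**(P1)** $U_q(t,s)$ is positive and decreasing in $q$. Its kernel is at most $\Gamma(x-y,t-s)$, where
$$\Gamma(x,t)=Ce^{\omega t}t^{-N/2}e^{-c|x|^2/t}.$$
On bounded time intervals, $u=U_q(\cdot,s)f$ satisfies
$$\int\|u\|_V^2+\iint qu^2\le C\|f\|_2^2.$$
All constants are independent of $q$. The function $U_q(t,\cdot)^*g$ solves the backward adjoint equation and obeys the same estimates.

**(P2)** If $q=0$ on $\Omega'\times\mathbb R$ with $\Omega'\subset\Omega$ open, then $U_q$ dominates the Dirichlet evolution $U_0^{\Omega'}$ of $\Omega'$. In case (D), $U_0^{\Omega'}(t,s)\to U_0(t,s)$ weakly as $\Omega'\Subset\Omega$ exhausts $\Omega$.

**(P3)** (Aronson's lower bound and the Harnack inequality.) For $x,y\in B_{1/2}$ and $0<\eta\le t-s\le1$, the Dirichlet Green function of $\partial_t+\mathcal A$ on $B_{3/4}$ is bounded below by a positive constant. This constant depends only on $\eta$, $N$, $\alpha$ and the bounds on the coefficients.

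By (P1) and dominated convergence, $U_{\lambda m}(t,s)\to U(t,s)$ in Hilbert–Schmidt norm for $s<t$. Hence $U(t,\tau)U(\tau,s)=U(t,s)$ for $s<\tau<t$. By the energy estimate, $U(\cdot,s)f$ and $U(t,\cdot)^*g$ vanish a.e. on $E$.

The operator $U$ depends on $m$ only through $E$. Indeed, $m\le\|m\|_\infty1_E$ gives $U\ge\lim_nU_{n1_E}$. Conversely, $\min(\lambda m,n)\to n1_E$ boundedly as $\lambda\to\infty$, so Duhamel's formula gives $U\le U_{n1_E}$.

Fix $\kappa>\omega$. For $f\in H$ or $f\in L^\infty(X)$, put
$$Rf(t)=\int_{-\infty}^te^{-\kappa(t-s)}U(t,s)f(s)\,ds.$$
Define $R_\lambda$ in the same way with $U_{\lambda m}$. Let $F(A)=\{R1_A>0\}$, so that $A\to B$ means $|F(A)\cap B|>0$.

**Lemma 1.**

1. *$R$ is compact on $H$, $R_\lambda\to R$ in norm, and $\operatorname{spr}R=1/(\mu_\infty+\kappa)$, where $1/\infty=0$.*
2. *The limit eigenfunctions for $\mu$ are exactly the nonzero solutions in $H$ of $\varphi=(\mu+\kappa)R\varphi$.*
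3. *$F(F(A))=F(A)$ up to a null set.*

*Proof.* 1. Each $R_\lambda$ is compact by the Aubin–Lions lemma. The norm $\|R_\lambda-R\|$ is at most the $L^2((0,T)^2)$ norm of
$$\sum_{j:\,s-jT<t}e^{-\kappa(t-s+jT)}\|(U_{\lambda m}-U)(t,s-jT)\|.$$
This function is uniformly bounded and tends to zero pointwise, so $R_\lambda\to R$.

Pairing $\varphi_\lambda>0$ with a Krein–Rutman eigenfunction of $R_\lambda^*$ gives $\operatorname{spr}R_\lambda=1/(\mu(\lambda)+\kappa)$. The spectral radius is norm continuous on compact operators.

2. If (1) holds, then $\mu\ge-\omega$ by (P1), and integration gives $\varphi=(\mu+\kappa)R\varphi$. Conversely, use this equation to define $\varphi(t)$ for every $t$. For fixed $t$, the function $y(s)=U(t,s)\varphi(s)$ satisfies
$$y(s)=(\mu+\kappa)\int_{-\infty}^se^{-\kappa(s-\sigma)}y(\sigma)\,d\sigma\qquad(s<t).$$
So $y'=\mu y$ and $y(t-)=\varphi(t)$, which is (1).

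3. We have $F(F(A))=\{R^21_A>0\}$. The formula for $R^2$ is that for $R$ with the extra positive factor $t-s$. ∎

We need two properties of $\Theta$. First, by scaling,
$$Q_r(z)\subset Q_{Lr}(z')\quad\Longrightarrow\quad\Theta(z,r)\le C_L\,\Theta(z',Lr).\tag{3}$$
Second, $\Theta(\cdot,r)$ is lower semicontinuous. Indeed, if $z_n\to z$, then $1_{E_{z_n,r}}\to1_{E_{z,r}}$ in $L^2$. So any weak limit in $\mathcal W$ of functions admissible for $E_{z_n,r}$ is admissible for $E_{z,r}$.

## 3. Positivity travels along free paths

**Lemma 2.** *There is $\varepsilon_0>0$, depending only on $N$, $\alpha$ and the bounds on the coefficients, with the following property. For each $\varepsilon_0$-link $(Q,Q')$ there is $c>0$ such that, whenever $A\subset Q$ and $|A|\ge|Q|/2$,*
$$R1_A\ge c1_{A'}\quad\text{for some }A'\subset Q'\text{ with }|A'|\ge|Q'|/2.$$

*Proof.* It suffices to find $c'>0$ such that $\int_BR1_A\ge c'$ for all such $A$ and all $B\subset Q'$ with $|B|\ge|Q'|/2$. For then $\{R1_A<c'/|Q'|\}$ fills less than half of $Q'$.

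Rescale the cylinder $Q_r(z)$ of the link to $Q_1$. Since $r\le1$, the bounds on the coefficients persist. In the new variables, let $w_\lambda\ge0$ solve
$$(\partial_t+\mathcal A+\lambda m)w_\lambda=1_A\quad\text{in }Q_1$$
with zero initial and lateral data. It is bounded in $L^2(-1,1;H_0^1(B_1))$ independently of $\lambda$ and $m$.

The function $\nu=\lambda mw_\lambda\ge0$ vanishes outside $E_{z,r}$. Fix $0\le\chi\in C_c^\infty(Q_1)$ with $\chi=1$ on $Q_{3/4}$. If $\psi\ge1$ a.e. on $E_{z,r}$, testing the equation with $\chi\psi$ gives
$$\int_{Q_{3/4}}\nu\le\int\chi\psi\,\nu=\int_A\chi\psi+\int\big(\langle\partial_t(\chi\psi),w_\lambda\rangle-\mathfrak a(w_\lambda,\chi\psi)\big)dt\le C\|\psi\|_{\mathcal W}.$$
Hence $\int_{Q_{3/4}}\nu\le C\sqrt{\varepsilon_0}$.

Let $\mathcal G$ be the Green operator of $\partial_t+\mathcal A$ on $Q_{3/4}$. By the maximum principle, $w_\lambda\ge\mathcal G1_A-\mathcal G\nu$. By the Gaussian upper bound, $\mathcal G$ is bounded on $L^1$.

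The sets $A,B\subset Q_{1/2}$ have measure bounded below in terms of $N$, and $A$ precedes $B$. So at least half of the pairs in $A\times B$ are separated in time by some $\eta(N)>0$. By (P3), $\int_B\mathcal G1_A\ge c_1>0$. For small $\varepsilon_0$ we obtain
$$\int_Bw_\lambda\ge c_1-C\sqrt{\varepsilon_0}\ge c_1/2\qquad\text{for all }\lambda.$$
In the original variables, the maximum principle gives $w_\lambda\le C_rR_\lambda1_A$. Let $\lambda\to\infty$. ∎

**Lemma 3.** *Let $\gamma$ be a free path from $z\in X$ to $z'\in X$, and let $\varepsilon>0$. For arbitrarily small $r$ there is an $\varepsilon$-chain from $Q_r(z)$ to $Q_r(z')$. If $\Omega$ is Lipschitz, this remains true when $\gamma$ is allowed to take values in $\overline\Omega$.*

*Proof.* Choose a bounded vector field $\xi$ that is Lipschitz, vanishes at both endpoints of $\gamma$, and satisfies $B_r(x+r\xi(x))\subset\Omega$ for all $x$ on the path and all small $r$.

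If the path lies in $\Omega$, take $\xi=0$. In the Lipschitz case, take a large multiple of $\sum_j\theta_je_j$. Here $e_j$ is the inward axis of a boundary chart, and $(\theta_j)$ is a subordinate partition of unity near $\partial\Omega$ that vanishes at the endpoints. The inclusion follows by applying the cone property in each chart in turn.

Let $[s,t]$ be the time interval of $\gamma$. For large $n$ and $0\le i\le n$, put
$$r^2=\frac{t-s}{2n},\qquad\tau_i=s+2ir^2,\qquad x_i=\gamma(\tau_i)+4r\xi(\gamma(\tau_i)),\qquad z_i=(x_i,\tau_i).$$
Since $\gamma\in H^1$, we have $\max_i|x_{i+1}-x_i|=o(r)$. So $Q_r(z_i)$ precedes $Q_r(z_{i+1})$, and both lie in $Q_{2r}(z_i)$. Also $B_{4r}(x_i)\subset\Omega$, and $\max_i\Theta(z_i,4r)\to0$ by (2) and (3). Thus the cylinders $Q_r(z_i)$ form the required chain. ∎

## 4. Construction of free paths

**Lemma 4.** *Let $s<t$, and let $f,g,q$ be bounded and nonnegative. On $[s,t]$ put*
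$$u=U_q(\cdot,s)f,\qquad v=U_q(t,\cdot)^*g,\qquad\rho=uv,\qquad J=uM^{\mathsf T}\nabla v-vM\nabla u+(b-a)uv.$$
*For every Lipschitz function $\phi$ on $\mathbb R^N$ and all $s\le\tau_1\le\tau_2\le t$,*
$$\int_\Omega\big(\rho(\tau_2)-\rho(\tau_1)\big)\phi=\int_{\tau_1}^{\tau_2}\!\!\int_\Omega J\cdot\nabla\phi.\tag{4}$$
*Moreover $J=\sqrt\rho\,\zeta$, where $\|\zeta\|_{L^2(\Omega\times(s,t))}$ is bounded independently of $q$.*

*Proof.* By (P1), $u$ and $v$ are bounded in $L^\infty\cap L^2(V)$ independently of $q$. Their time derivatives lie in $L^2(V')$, so the chain rules below follow by mollification in time.

In the derivative of $\int uv\phi$ the terms containing $q$ cancel, and
$$\frac d{d\tau}\int uv\phi=\mathfrak a(u\phi,v)-\mathfrak a(u,v\phi)=\int J\cdot\nabla\phi.$$
This proves (4).

For $0<\eta<1$, put
$$\Phi(y)=(y+\eta)\log(y+\eta)-\eta\log\eta,\qquad\Psi(y)=y\Phi'(y)-\Phi(y).$$
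Then $\Phi(0)=0$, $\Phi''(y)=1/(y+\eta)$ and $0\le\Psi(y)\le y$. Test the equation for $u$ with $v\Phi'(u)$, and that for $v$ with $\Phi(u)$. This gives
$$\begin{aligned}\frac d{d\tau}\int v\Phi(u)={}&-\int\frac{v\,M\nabla u\cdot\nabla u}{u+\eta}-\int qv\Psi(u)-\int_{\partial\Omega}b_0v\Psi(u)\\&-\int\Big(\Psi(u)\,a\cdot\nabla v+\frac{uv}{u+\eta}\,a\cdot\nabla u+c_0v\Psi(u)\Big).\end{aligned}$$
The terms with $q$ and $b_0$ are nonpositive. The time integral of the second line is bounded independently of $q$ and $\eta$, and so is $v\Phi(u)$. Integrating and letting $\eta\to0$ gives
$$\iint_{\{u>0\}}\frac{v|\nabla u|^2}{u}\le C.$$
The adjoint equation has the same structure, so the same bound holds with $u$ and $v$ exchanged.

Gradients vanish a.e. on zero sets, so $J=0$ a.e. on $\{\rho=0\}$. Elsewhere
$$\frac{|J|^2}\rho\le C\Big(\frac{v|\nabla u|^2}u+\frac{u|\nabla v|^2}v+uv\Big).\qquad∎$$

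We use the **superposition principle** [3, Theorem 8.2.1]. Let $(\rho_\tau)_{s\le\tau\le t}$ be a narrowly continuous family of probability measures on $\mathbb R^N$. Suppose $\partial_\tau\rho+\operatorname{div}(w\rho)=0$ and $\iint|w|^2\,d\rho_\tau\,d\tau<\infty$. Then there is a probability measure on continuous paths, concentrated on $H^1([s,t];\mathbb R^N)$, under which $\gamma(\tau)$ has law $\rho_\tau$ for every $\tau$.

**Proposition 5.** *If $A\to B$, there is an $H^1$ path satisfying (2) from a point of $A$ to a point of $B$. It lies in $\Omega$ in case (D), and in $\overline\Omega$ in case (R).*

*Proof.* We construct a path along which a forward and a backward solution are both bounded below and have vanishing scaled energy. Their product then supplies test functions for the capacity.

**Step 1: choice of the solutions.** Passing to subsets, we may assume that $A$ and $B$ are compact and lie strictly before and strictly after some time $t_*$. For small $h>0$, put
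$$f_s=U(s,s-h)1_{A_{s-h}},\qquad g_t=U(t+h,t)^*1_{B_{t+h}}.$$
The integral $\iint_{s<t_*<t}\langle U(t,s)f_s,g_t\rangle\,ds\,dt$ is positive and independent of $h$. By (P1) and continuity of translations in $L^1$,
$$\int\|1_{\Omega\setminus A_s}f_s\|_1\,ds\le\int\Gamma(y,h)\,\big|(A+(y,h))\setminus A\big|\,dy\longrightarrow0\quad(h\to0).$$
The same holds for $g_t$ and $B_t$. Since $U$ is bounded on $L^1$ and $L^\infty$, we can fix $h$ and $s<t$ with $\langle U(t,s)(1_{A_s}f_s),1_{B_t}g_t\rangle>0$.

On the interval $I=(s-h,t+h)$, define
$$u_\lambda=U_{\lambda m}(\cdot,s-h)1,\qquad v_\lambda=U_{\lambda m}(t+h,\cdot)^*1,$$
and let $u,v$ be their decreasing limits. Put $f=1_{A_s}u(s)$ and $g=1_{B_t}v(t)$. Since $u(s)\ge f_s$ and $v(t)\ge g_t$,
$$\beta:=\langle U(t,s)f,g\rangle>0.$$

The convergence of $u_\lambda$ and $v_\lambda$ is bounded pointwise and weak in $L^2(I;V)$. So (4) holds on $I$ for $\rho=uv$ and the corresponding $J$. Moreover $\rho=0$ a.e. on $E$, and
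$$|\nabla\rho|^2+|J|^2\le Ce,\qquad e:=(1+|\nabla u|^2+|\nabla v|^2)1_{\Omega\times I}\in L^1.\tag{5}$$

**Step 2: absorption where $u$ or $v$ is small costs little.** For bounded $p,q\ge0$, put
$$\mathcal L(q,p)=\langle(U_q-U_{q+p})(t,s)f,g\rangle=\int_s^t\langle pU_{q+p}(\tau,s)f,U_q(t,\tau)^*g\rangle\,d\tau.$$
The last expression decreases in $q$. Hence
$$\mathcal L(q,p+p')=\mathcal L(q,p)+\mathcal L(q+p,p')\le\mathcal L(q,p)+\mathcal L(q,p').\tag{6}$$

For $\delta>0$, let $p_1=\lambda1_{\{u_\lambda<\delta\}}$ and $p_2=\lambda1_{\{v_\lambda<\delta\}}$. The function $w=(U_{\lambda m}-U_{\lambda m+p_1})(\cdot,s)f$ satisfies $0\le w\le u_\lambda$, $w(s)=0$, and
$$(\partial_\tau+\mathcal A+\lambda m)w=p_1U_{\lambda m+p_1}(\cdot,s)f.$$
The right side vanishes where $w>\delta$. Testing with $y=(w-\delta)^+$ therefore gives
$$\tfrac12\tfrac d{d\tau}\|y\|_2^2+\mathfrak a(y,y)\le C\delta\|y\|_V.$$
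By Gronwall's inequality, $\|y(t)\|_2\le C\delta$, and so $\|w(t)\|_2\le C\delta$. Thus $\mathcal L(\lambda m,p_1)\le C\delta$ uniformly in $\lambda$. The adjoint argument gives $\mathcal L(\lambda m,p_2)\le C\delta$.

In case (R), put $\Omega'=\Omega$. In case (D), take $\Omega'\Subset\Omega$. Let $p_3=\lambda1_{\Omega\setminus\Omega'}$. In case (D), (P2) gives
$$\mathcal L(\lambda m,p_3)\le\mathcal L(0,p_3)\le\langle(U_0-U_0^{\Omega'})(t,s)f,g\rangle,$$
which is small for large $\Omega'$.

By (6), we can fix $\delta$ and $\Omega'$ so that $q_\lambda=\lambda m+p_1+p_2+p_3$ satisfies
$$\langle U_{q_\lambda}(t,s)f,g\rangle\ge\beta/2\qquad\text{for all }\lambda.\tag{7}$$

**Step 3: a measure on paths.** Apply Lemma 4 to $f,g,q_\lambda$, and call the resulting functions $\tilde\rho_\lambda$ and $\zeta_\lambda$. The potentials $q_\lambda$ increase with $\lambda$. So $\tilde\rho_\lambda(\tau)$ decreases to some $\tilde\rho(\tau)$ for every $\tau\in[s,t]$, and $\tilde\rho$ is bounded. Along a subsequence, $\zeta_\lambda\rightharpoonup\zeta$ in $L^2$.

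Hence (4) holds for the pair $(\tilde\rho,\sqrt{\tilde\rho}\,\zeta)$. In particular, $\tilde\rho$ is narrowly continuous and has constant mass, which is at least $\beta/2$ by (7). By the energy estimate, $\tilde\rho=0$ a.e. where $q_\lambda\to\infty$. This includes $\{u<\delta\}$, $\{v<\delta\}$ and $(\Omega\setminus\Omega')\times(s,t)$.

Normalise $\tilde\rho$ and apply the superposition principle with velocity $\zeta/\sqrt{\tilde\rho}$ on $\{\tilde\rho>0\}$. We obtain a probability measure $\mathbb P$ on $H^1$ paths whose marginals have uniformly bounded densities. Almost every path lies in $\overline{\Omega'}$, starts in $A_s$ and ends in $B_t$.

Recall that $u(\tau)=U(\tau,\sigma)u(\sigma)$ for $\sigma<\tau$, and similarly for $v$. By (P1) and Fubini's theorem, almost every $(x,\tau)\in\{u\ge\delta,\ v\ge\delta\}$ satisfies
$$\begin{aligned}\int_\Omega\Gamma(x-y,\tau-\sigma)\,u(y,\sigma)\,dy&\ge\delta\quad\text{for a.e. }\sigma\in I,\ \sigma<\tau,\\
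\int_\Omega\Gamma(x-y,\sigma-\tau)\,v(y,\sigma)\,dy&\ge\delta\quad\text{for a.e. }\sigma\in I,\ \sigma>\tau.\end{aligned}\tag{8}$$
So for almost every path, (8) holds at $(\gamma(\tau),\tau)$ for almost every $\tau$.

**Step 4: the scaled energy vanishes uniformly.** We claim that almost every path satisfies
$$\lim_{r\to0}\ \sup_{s\le\tau\le t}\ r^{-N}\int_{Q_r(\gamma(\tau),\tau)}e=0.\tag{9}$$

Fix $\Lambda,\eta>0$. Suppose $\|\dot\gamma\|_2\le\Lambda$ and the graph of $\gamma$ meets $Q_{5r}(z)$, with $r$ small. Then it spends time at least $r^2$ in $Q_{(6+\Lambda)r}(z)$. The expected time spent in that cylinder is at most $C_\Lambda r^{N+2}$. Therefore
$$\mathbb P\big(\|\dot\gamma\|_2\le\Lambda\text{ and the graph meets }Q_{5r}(z)\big)\le C_\Lambda r^N.\tag{10}$$

Let $\mathcal F_\ell$ be the family of cylinders $Q_r(z)$ with $r<\ell$ and $\int_{Q_r(z)}e>\eta r^N$. By Vitali's lemma for the parabolic metric, there are disjoint members $Q_{r_i}(z_i)$ such that the $Q_{5r_i}(z_i)$ cover $\bigcup\mathcal F_\ell$. With $O_\ell=\bigcup_iQ_{r_i}(z_i)$,
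$$\sum_ir_i^N\le\eta^{-1}\int_{O_\ell}e,\qquad|O_\ell|\le C\ell^2\eta^{-1}\|e\|_1.$$
Since $e\in L^1$, it follows that $\sum_ir_i^N\to0$ as $\ell\to0$. By (10), almost every path with $\|\dot\gamma\|_2\le\Lambda$ avoids $\bigcup\mathcal F_\ell$ for some $\ell$. Taking $\Lambda$ and $1/\eta$ through the integers proves (9).

**Step 5: such a path satisfies (2).** Fix a path with the properties in Steps 3 and 4. Let $z_n=(x_n,t_n)$ lie on its graph, and let $r_n\to0$. It suffices to show that $\Theta(z_n,r_n)\to0$ along a subsequence. We may assume $x_n\to x_*$.

If $x_*\in\partial\Omega$, we are in case (R), and near $x_*$ we can write $\Omega=\{x_N>\theta(x')\}$ with $\theta$ Lipschitz. The reflection $P(x)=(x',2\theta(x')-x_N)$ is a bi-Lipschitz involution that preserves measure. Extend $u,v,\rho$ across the boundary by composition with $P$, and extend $J$ by $(DP\,J)\circ P$. Testing (4) with $\phi+\phi\circ P$ shows that $\partial_\tau\rho+\operatorname{div}J=0$ in a full neighbourhood of $x_*$. The energy of the extensions in $Q_r(z_n)$ is at most $C\int_{Q_{Cr}(z_n)}e$. So we can treat boundary and interior points alike.

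Let $u_n,v_n,\rho_n$ be the rescalings given by $u_n(y,\sigma)=u(x_n+r_ny,t_n+r_n^2\sigma)$, and so on. Let $J_n$ be $r_n$ times the rescaling of $J$. The functions $u_n,v_n,\rho_n$ are uniformly bounded. By (5) and (9), for every $L$,
$$\nabla u_n,\ \nabla\rho_n,\ J_n\to0\quad\text{in }L^2(Q_L),\qquad\partial_\sigma\rho_n=-\operatorname{div}J_n.\tag{11}$$

Take $\phi\in C_c^\infty(B_1)$ with integral one. By (11), the derivative of $\sigma\mapsto\int\rho_n\phi$ tends to zero in $L^2_{\rm loc}$. Along a subsequence, these functions therefore converge locally uniformly to a constant $\rho_*$. By the spatial Poincaré inequality, $\rho_n\to\rho_*$ in $L^2(Q_L)$ for every $L$.

We show that $\rho_*>0$. Assume that $[t_n,t_n+4r_n^2]\subset[s,t]$; otherwise the same argument applies on $[t_n-4r_n^2,t_n]$. Use the first inequality of (8) at a point of the path with rescaled time in $(3,4)$. Use the second at a point with rescaled time in $(0,\frac12)$. The rescaled positions of these points are bounded by $2\|\dot\gamma\|_2$. Since $u$ and $v$ are bounded, the Gaussian tails are uniformly small. So there are $L,c>0$, independent of $n$, such that the averages over $B_L$ satisfy
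$$\bar u_n(\sigma)\ge c,\qquad\bar v_n(\sigma)\ge c\qquad\text{for a.e. }\sigma\in(1,2).$$
By (11), $u_n-\bar u_n\to0$ in $L^2(B_L\times(1,2))$. Averaging $\rho_n=\bar u_nv_n+(u_n-\bar u_n)v_n$ over this set gives $\rho_*\ge c^2$.

Finally, take $\chi\in C_c^\infty(Q_2)$ with $\chi=1$ on $Q_1$, and put
$$\psi_n=\chi\,(1-\rho_n/\rho_*).$$
Then $\psi_n=1$ a.e. on $E_{z_n,r_n}$, and
$$\partial_\sigma\psi_n=(\partial_\sigma\chi)(1-\rho_n/\rho_*)+\rho_*^{-1}\chi\operatorname{div}J_n.$$
By (11), $\|\psi_n\|_{\mathcal W}\to0$. Hence $\Theta(z_n,r_n)\to0$. ∎

## 5. Proofs of the main results

### Proof of Theorem B

Suppose a free path joins density points $z$ of $A$ and $z'$ of $B$. Lemma 3 gives an $\varepsilon_0$-chain from $Q_r(z)$ to $Q_r(z')$. Take $r$ so small that $A$ and $B$ fill more than half of the first and last cylinder respectively. By Lemma 2 and Lemma 1(3), $F(A)$ fills at least half of every cylinder after the first. Hence $A\to B$. If $\Omega$ is Lipschitz, this argument also applies to paths in $\overline\Omega$ with endpoints in $\Omega$.

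Conversely, suppose $A\to B$. Discard from $A$ and $B$ the null sets of points that are not density points. In case (D), Proposition 5 gives the required free path.

In case (R), it gives a path in $\overline\Omega$. By the first paragraph, $A\to B$ then also holds for the *Dirichlet* problem on $\Omega$. Case (D) now gives a path in $\Omega$. ∎

### Refuges are the atoms of $R$

In this subsection, sets are periodic and taken modulo null sets. Put $R_S=1_SR1_S$. A set $S$ of positive measure is *irreducible* if $R_S$ is irreducible on $L^2(S)$. Maximal irreducible sets are called *atoms*.

We use the following facts about a positive compact operator on $L^2$ of a nonatomic measure space. They come from [10, Section 1, Theorems 1 and 3] and de Pagter's theorem [15].

**(F1)** The atoms are pairwise disjoint and at most countable. Each satisfies $0<\operatorname{spr}R_S\le\operatorname{spr}R$. Only finitely many share a given value of $\operatorname{spr}R_S$.

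**(F2)** The *future* of $S$ is the smallest invariant set containing $S$. An atom $S$ is *distinguished* if $\operatorname{spr}R_{S'}<\operatorname{spr}R_S$ for every other atom $S'$ in its future. To each distinguished atom belongs a nonnegative eigenfunction of $R$, with eigenvalue $\operatorname{spr}R_S$, that is positive exactly on the future of $S$. For a given positive eigenvalue, these functions are linearly independent and generate the cone of nonnegative eigenfunctions.

By (F2) and the Krein–Rutman theorem, if $\operatorname{spr}R>0$, then some distinguished atom has $\operatorname{spr}R_S=\operatorname{spr}R$.

**Lemma 6.** *The refuges are the atoms of $R$, and every communicating set lies in a refuge. A refuge $S$ has future $F(S)$, and $\operatorname{spr}R_S=1/(\mu_S+\kappa)$.*

*Proof.* By Theorem B, $S$ is communicating exactly when $F(A)\supset S$ for all $A\subset S$ of positive measure. This implies that $S$ is irreducible.

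Conversely, let $S$ be irreducible, and let $A\subset S$ have positive measure. By Lemma 1(3), $F(A)\cap S$ is $R_S$-invariant, so it is null or equal to $S$. If it were null, every subset of $A$ would be $R_S$-invariant, which is impossible. So $S$ is communicating, and refuges are atoms. Since $F(S)\supset S$ is invariant, it is the future of $S$.

For a communicating set $S$, put
$$S^\sharp=\{R1_S>0\}\cap\{R^*1_S>0\}.$$
This set contains every communicating set that meets $S$ in positive measure. If $A\subset S^\sharp$ has positive measure, then $F(A)$ meets $S$. By Lemma 1(3), it then contains $S$, and hence $F(S)\supset S^\sharp$. So $S^\sharp$ is the refuge containing $S$.

Now let $S$ be a refuge. Then $S=S^\sharp$, so $1_SR1_{S^c}R1_S=0$. Let $R_{\lambda,n}$ be the resolvent with potential $\lambda m+n1_{S^c}$. The resolvent identity gives
$$0\le1_S(R_\lambda-R_{\lambda,n})1_S\le n\,1_SR_\lambda1_{S^c}R_\lambda1_S\longrightarrow0\quad(\lambda\to\infty).$$
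Let $n\to\infty$ afterwards. By monotonicity, $R_S=1_SR'1_S$, where $R'$ is the limit resolvent for the weight $m+1_{S^c}$.

Since $S\subset F(S)$ is disjoint from $E$, this weight is positive exactly on $S^c$. So $R'$ is the limit resolvent for $1_{S^c}$, and $R'=1_SR'1_S$. Lemma 1(1) completes the proof. ∎

### Proof of Theorem A

**(a)⇔(d).** By Lemma 1, (a) means $\operatorname{spr}R>0$. By (F1) and (F2), this holds exactly when there is an atom. Lemma 6 identifies atoms with refuges. In particular, (a) does not depend on the operator or the boundary condition.

**(b)⇒(a).** We may now assume that $\mathcal A$ is the Dirichlet Laplacian. Let $\varepsilon_N$ be its constant $\varepsilon_0$ from Lemma 2.

Repeat the cycle periodically and apply Lemma 2 along it. Only finitely many links occur up to translation by periods. So there is $c>0$ with $R^j1\ge c^j1_{A_j}$ for all $j$, where $A_j$ fills at least half of the $j$th cylinder. Since $R^j1$ is periodic, $\|R^j1\|_H\ge c'c^j$ for some $c'>0$. Hence $\operatorname{spr}R>0$.

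**(d)⇒(c).** Let $S$ be a refuge and let $\varepsilon>0$. The periodic sets
$$K_j=\{z=(x,t):B_{1/j}(x)\subset\Omega,\ \Theta(z,r)\le\varepsilon\text{ for all }r\le1/j\}$$
are closed, and their union contains the starting point of every free path. By Theorem B, $S\setminus\bigcup_jK_j$ is null. So some $K=S\cap K_j$ has a density point $z_*\in K$.

For small $h\le1/(4j)$, both
$$A=K\cap Q_h\big(z_*+(0,4h^2)\big)\quad\text{and}\quad B=K\cap Q_h\big(z_*-(0,4h^2)\big)$$
have positive measure. Apply Theorem B to their periodic extensions. It gives a free path from some $z\in A$ to some $z'\in B+(0,kT)$, and necessarily $k\ge1$. Lemma 3 gives an $\varepsilon$-chain from $Q_r(z)$ to $Q_r(z')$ with $r<h$.

It remains to close this chain. Write $Q_\ell^\pm(z)=Q_\ell(z\pm(0,2\ell^2))$, and choose $\ell=2^{-i}h\in[r,2r)$. Consider the sequence
$$Q_h^-(z),\,Q_{h/2}^-(z),\dots,Q_\ell^-(z),\quad Q_r(z),\dots,Q_r(z'),\quad Q_\ell^+(z'),\dots,Q_h^+(z'),\quad Q_h^-(z)+(0,kT).$$
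Since $z,z'\in K_j$, each new consecutive pair other than the last is an $\varepsilon$-link. Its outer cylinder is centred at $z$ or $z'$ and has four times the larger of the two radii. The last two cylinders lie in the lower and upper halves of $Q_{2h}(z_*+(0,kT))$. They form an $\varepsilon$-link because $z_*\in K_j$. So the sequence is an $\varepsilon$-cycle.

**(c)⇒(b)** is immediate. ∎

### Proof of Theorem C

For distinct refuges, Theorem B and Lemma 1(3) show that $S\rightsquigarrow S'$ is equivalent to $S'\subset F(S)$. By Lemma 6, the terminal refuges are therefore the distinguished atoms with $\operatorname{spr}R_S=\operatorname{spr}R$. Parts 1 and 2 follow from (F1), (F2), Lemma 1 and Theorem B.

For part 3, we have $\varphi_\lambda=(\mu(\lambda)+\kappa)R_\lambda\varphi_\lambda$, and $R_\lambda$ converges in norm to the compact operator $R$. So a subsequence converges in $H$ to a normalised nonnegative limit eigenfunction for $\mu_\infty$. The identity
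$$\varphi_\lambda(t)=\frac1T\int_{t-2T}^{t-T}e^{\mu(\lambda)(t-s)}U_{\lambda m}(t,s)\varphi_\lambda(s)\,ds$$
and (P1) give a uniform $L^\infty$ bound and convergence in $L^2(\Omega)$ for every $t$. Convergence in $L^p(\Omega)$ follows. The energy estimate gives weak convergence in $L^2(0,T;V)$. The term $\lambda m$ vanishes in $D_m$, so interior Hölder estimates [4] give local Hölder convergence there.

Part 4 follows from parts 2 and 3 and from (F2). ∎

### Proof of Corollary D

For $z,z'\in D_m$, write $z\prec z'$ if a continuous forward path in $D_m$ joins $z$ to $z'+(0,kT)$ for some $k\in\mathbb Z$. This relation is open and transitive. Such a path can be made piecewise linear, and it is then free.

If $z\prec z$, the class $[z]=\{z':z\prec z'\prec z\}$ is therefore open, nonempty and communicating. Lemma 6 and Theorem A give $\mu_\infty<\infty$.

Now let $m$ be thick. Then every free path lies in $D_m$, so by Theorem B every refuge $S$ lies in $D_m$ up to a null set. Let $z,z'\in D_m$ be density points of $S$, and choose $r$ with $Q_r(z),Q_r(z')\subset D_m$. Theorem B gives a free path from the upper half of $Q_r(z)$ to the lower half of a periodic translate of $Q_r(z')$. Adding two line segments shows that $z\prec z'$.

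Thus $S$ lies in a single class, and it equals that class by maximality. Conversely, each class lies in a refuge by Lemma 6, so it is one. In particular, $\mu_\infty<\infty$ implies $z\prec z$ for some $z$, which gives a $kT$-periodic curve in $D_m$. ∎

## 6. Examples

Throughout, $\mathcal A=-\Delta$ with Dirichlet conditions.

**Example 1: several periods may be needed.** Let $N,k\ge2$ and $\Omega=B_2$, and put
$$\gamma(t)=\big(\cos\tfrac{2\pi t}{kT},\,\sin\tfrac{2\pi t}{kT},\,0,\dots,0\big).$$
For small $\delta$, the $k$ closed balls $\overline{B_\delta}(\gamma(t+jT))$ are disjoint. Let $m(\cdot,t)=0$ on these balls and $m=1$ elsewhere. Then $m$ is periodic, and $\mu_\infty<\infty$ by Corollary D. But no continuous curve in $\{m=0\}$ closes up in fewer than $k$ periods.

**Example 2: the interior of the zero set does not decide.** Let $z_j=(x_j,t_j)$ be dense in $\Omega\times(0,T)$. Let $E$ be the part in $X$ of the union of the cylinders $Q_{r_j}(z_j)$ and their periodic translates, where $r_j\le1$. There is a smooth periodic $m\ge0$ with $\{m>0\}=E$. For this weight, $D_m=\emptyset$.

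Let $G$ be the heat kernel of $\mathbb R^N$. For a suitable $C=C(N)$, the nonnegative function
$$\psi_j(x,t)=Cr_j^N\,e^{-|t-t_j|}\,G(x-x_j,\ r_j^2+|t-t_j|)$$
is at least $1$ on $Q_{r_j}(z_j)$. It satisfies $\partial_t\psi_j=\pm(\Delta-1)\psi_j$, so
$$\|\psi_j\|_{\mathcal W}^2=2\|\psi_j(t_j)\|_2^2=C'r_j^N.$$
Summing these functions gives $\Theta(z,r)\le C_r\big(\sum_jr_j^{N/2}\big)^2$. So any fixed cycle for the zero weight is an $\varepsilon_N$-cycle for $m$ once this sum is small. Hence $\mu_\infty<\infty$, although the zero set of $m$ is nowhere dense.

To compare with [8], place the cycle and its outer cylinders over a ball $\Omega_1\Subset\Omega$, and redefine $m=1$ outside $\Omega_1$. The limit eigenvalue is still finite; call it $\mu_*$. Now set $m=0$ over a ball $B_\delta(x_0)\Subset\Omega\setminus\overline{\Omega_1}$ so small that its first Dirichlet eigenvalue exceeds $\mu_*$. Then $D_m=B_\delta(x_0)\times\mathbb R$, and the hypotheses of [8] hold. Yet $\mu_\infty\le\mu_*$, so $\mu_\infty$ is not the principal Dirichlet eigenvalue of $D_m$.

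**Example 3: subsequences are needed in Theorem C(3).** Let $\Omega=(0,5)$ and
$$Z_n=[1,2+a_n]\cup[3,4+b_n],$$
where $a_n,b_n\in(0,1)$ decrease to zero and $a_n-b_n$ alternates in sign. For $\theta_i>0$, the time-independent weight $m_n=\sum_{i\le n}\theta_i1_{\Omega\setminus Z_i}$ has zero set $Z_n$. Its normalised eigenfunctions concentrate on the longer of the two intervals as $\lambda\to\infty$.

Choose the parameters inductively. Given $m_n$, take $\lambda_n\ge n$ such that more than nine tenths of $\int\varphi_{\lambda_n}^2$ lies over the longer interval. The principal eigenfunction depends continuously on the potential in $L^\infty$. So we can require all later $\theta_i$ to be so small that this remains true for $m=\lim m_n$. For this weight, $\varphi_{\lambda_n}$ alternates between the two intervals and does not converge.

## References

1. D. Aleja, I. Antón, J. López-Gómez, *The weighted periodic-parabolic degenerate logistic equation*, arXiv:2110.14492.
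2. P. Álvarez-Caudevilla, M. Bonnivard, A. Lemenant, *Asymptotic limit of linear parabolic equations with spatio-temporal degenerated potentials*, arXiv:2401.14249.
3. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
4. D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607–694.
5. L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982), 771–831.
6. D. Daners, *Heat kernel estimates for operators with boundary conditions*, Math. Nachr. 217 (2000), 13–41; and *Domain perturbation for linear and nonlinear parabolic equations*, J. Differential Equations 129 (1996), 358–402.
7. D. Daners, *Inverse positivity for general Robin problems on Lipschitz domains*, Arch. Math. 92 (2009), 57–69.
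8. D. Daners, C. Thornett, *Periodic-parabolic eigenvalue problems with a large parameter and degeneration*, J. Differential Equations 261 (2016), 273–295; arXiv:1512.00485.
9. D. Daners, Z. Zeaiter, *Logistic growth in seasonally changing environments*, arXiv:2406.03419.
10. J.-F. Delmas, K. Lefki, P.-A. Zitt, *Atoms and associated spectral properties for positive operators on $L^p$*, arXiv:2310.15616.
11. Y. Du, R. Peng, *The periodic logistic equation with spatial and temporal degeneracies*, Trans. Amer. Math. Soc. 364 (2012), 6039–6070.
12. C. Léonard, *A survey of the Schrödinger problem and some of its connections with optimal transport*, Discrete Contin. Dyn. Syst. 34 (2014), 1533–1574.
13. J. López-Gómez, *Protection zones in periodic-parabolic problems*, Adv. Nonlinear Stud. 20 (2020), 253–276.
14. V. Maz'ya, M. Shubin, *Can one see the fundamental frequency of a drum?*, Lett. Math. Phys. 74 (2005), 135–151.
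15. B. de Pagter, *Irreducible compact operators*, Math. Z. 192 (1986), 149–153.
16. M. Pierre, *Parabolic capacity and Sobolev spaces*, SIAM J. Math. Anal. 14 (1983), 522–533.
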